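\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{A Short Proof of the Consistency of\\
ZFC ${}+2^{\aleph_0}>\aleph_\omega+\I(\aleph_2)=\I(\aleph_\omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An \emph{identity} records which edges of a finite complete graph are required to have the same color. The question is which identities are unavoidable when a complete graph of a given infinite size is colored with countably many colors. We begin with the definitions.

An \emph{$\omega$-coloring} of a set $B$ is a function from $[B]^2$ to $\omega$. Any countable set of colors may stand in for $\omega$.

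\begin{defi}
Let $f$ and $g$ be $\omega$-colorings of $B$ and $C$. Then $f$ \emph{realizes} $g$ if some one-one map $k:C\to B$ satisfies
\[
g(u)=g(v)\ \Longrightarrow\ f(k[u])=f(k[v])\qquad(u,v\in[C]^2).
\]
This relation is transitive. An \emph{identity} is a class of $\omega$-colorings of finite sets under the equivalence relation of realizing each other.
\end{defi}

Write $\I(\kappa)$ for the set of identities realized by every $\omega$-coloring of $\kappa$. For distinct binary sequences $\eta,\rho$ of the same length, their \emph{meet} $\eta\wedge\rho$ is their longest common initial segment. The \emph{meet coloring} gives $\{\eta,\rho\}$ the color $\eta\wedge\rho$. Let $\J$ be the set of identities realized by the meet coloring of ${}^\omega2$.

By a theorem of Shelah \cite{Sh}, $\J\subseteq\I(\aleph_\omega)$. Gilchrist and Shelah showed in \cite{GS1} that $\I(\aleph_2)\ne\I(\aleph_\omega)$ is consistent, and in \cite{GS2} they obtained the following.

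\medskip
\noindent\textbf{Main Theorem.} The theory ZFC ${}+2^{\aleph_0}>\aleph_\omega+\I(\aleph_2)=\I(\aleph_\omega)$ is consistent relative to ZFC.
\medskip

The proof in \cite{GS2}, the only earlier one known to us, adds random reals to a model of GCH. It approximates a name for a coloring by Boolean terms, transfers these to a cardinal above $\aleph_\omega$ by propositional compactness, forces again, and applies Shelah's theorem. The proof below needs none of these four steps, and it assumes only CH in the ground model. It regards the name as a family of random variables and finds the required identity directly, with one use of the Erd\H{o}s--Rado theorem and an induction based on the Cauchy--Schwarz inequality.

From \cite{GS2} we keep the forcing, the aim of proving $\J\subseteq\I(\aleph_2)$, and the idea of making tail estimates for the name uniform by a partition argument. Building identities by duplicating vertices goes back to Shelah; see \cite{GS1,Sh}. Duplicating a vertex by Cauchy--Schwarz is the classical method of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{E}. For related work on random graphs with no independence assumptions, see \cite{FT}.

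\section{The Partial Order}

Let $\nu=\aleph_{\omega+1}$. The partial order $\PP$ consists of the sets of positive product measure in ${}^\nu2$, ordered by inclusion modulo null sets. We quote two standard results; see \cite{J}.

\begin{theo}\label{forcing}
$\PP$ is c.c.c., so it preserves cardinals, and it forces $2^{\aleph_0}\ge\nu$.
\end{theo}

\begin{theo}[Erd\H{o}s--Rado]\label{ER}
For $2\le m<\omega$, every coloring of the $m$-element subsets of $(\beth_{m-1})^+$ with countably many colors has an infinite homogeneous set. In particular, under CH this holds for pairs from $\aleph_2$.
\end{theo}

Suppose that $p\in\PP$ forces $\tau\in\omega$. A maximal antichain below $p$ of conditions deciding $\tau$ is countable, so after changes on null sets it is a partition of $p$. Hence there is a measurable $t:p\to\omega$ such that each set $\{t=k\}$ is either null or forces $\tau=k$. We say that $t$ \emph{represents} $\tau$.

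\section{A Combinatorial Statement}

A \emph{random coloring} of a set $A$ is a family $d=\langle d_w:w\in[A]^2\rangle$ of measurable functions from a probability space $(\Omega,\mu)$ to $\omega$. No independence is assumed. We write $d(\alpha,\beta)$ for the random variable $d_{\{\alpha,\beta\}}$.

\begin{defi}
Let $r\ge 2$. The random coloring $d$ is \emph{$r$-tight on $A$} if there are positive integers $K_1,\dots,K_{r-1}$ such that, with
\[
\delta_1=1,\qquad \delta_{j+1}=\frac{\delta_j^2}{3K_j},
\]
we have
\begin{equation}\label{tight}
\mu(d_w\ge K_j)\le\delta_j^2/3\qquad\text{for all }w\in[A]^2\text{ and }1\le j<r.
\end{equation}
\end{defi}

The number $\delta_j$ will be a lower bound for the probability of a pattern on $j$ vertices.

\section{Proof of the Main Theorem}

We state two lemmas, deduce the theorem, and then prove them.

\begin{lemm}[CH]\label{one}
For each $r\ge2$, every random coloring of $\aleph_2$ is $r$-tight on some infinite set.
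\end{lemm}

\begin{lemm}\label{two}
Let $n\ge1$ and let $d$ be $2^n$-tight on an infinite set $A$. Then there are distinct $\alpha_\eta\in A$ $(\eta\in{}^n2)$ and a function $\varphi:{}^{<n}2\to\omega$ such that, with positive probability,
\[
d(\alpha_\eta,\alpha_\rho)=\varphi(\eta\wedge\rho)\qquad\text{for all distinct }\eta,\rho\in{}^n2.
\]
\end{lemm}

Let $M$ be a model of ZFC + CH and let $G$ be $\PP$-generic over $M$. Working in $M$, fix $n\ge1$ and suppose that $p$ forces $\dot d:[\aleph_2]^2\to\omega$. For each pair $w$ let $d_w:p\to\omega$ represent $\dot d(w)$. With the normalized measure on $p$, this is a random coloring of $\aleph_2$. Apply Lemma~\ref{one} with $r=2^n$, and then Lemma~\ref{two}. The resulting event is a condition below $p$, and it forces
\[
\dot d(\{\alpha_\eta,\alpha_\rho\})=\varphi(\eta\wedge\rho)\qquad\text{for all distinct }\eta,\rho\in{}^n2.
\]
By density, in $M[G]$ every $\omega$-coloring of $\aleph_2$ realizes the meet coloring of ${}^n2$, for every $n$.

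Now work in $M[G]$, where $2^{\aleph_0}>\aleph_\omega$ by Theorem~\ref{forcing}. On a finite subset of ${}^\omega2$, restriction to a large enough $n$ is one-one and preserves meets. So each member of $\J$ is realized by the meet coloring of some ${}^n2$. This gives the first inclusion in
\[
\J\subseteq\I(\aleph_2)\subseteq\I(\aleph_\omega)\subseteq\J.
\]
The second holds because a coloring of $\aleph_\omega$ restricts to one of $\aleph_2$. For the third, restrict the meet coloring of ${}^\omega2$ to a set of size $\aleph_\omega$. The Main Theorem follows.

\subsection{Proof of the first lemma}

For a single pair $w$ we can choose $K_1,\dots,K_{r-1}$ in turn so that (\ref{tight}) holds for that $w$. Indeed, $\delta_j$ is positive and depends only on the earlier choices, while $\mu(d_w\ge K)\to0$ as $K\to\infty$. Color $w$ by the finite sequence so chosen. There are countably many colors, so Theorem~\ref{ER} gives an infinite homogeneous set, and $d$ is $r$-tight on it. \qed

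\subsection{Proof of the second lemma}

Let $K_j$ and $\delta_j$ witness tightness. Choose a finite $B\subseteq A$ so large that $1/|B|\le\delta_j^2/3$ for all $1\le j<2^n$. Pick $z\in\Omega$ according to $\mu$, and pick $x_\eta\in B$ uniformly for each $\eta\in{}^n2$, all independently. The random variables $d_w$ are evaluated at $z$. For $F\subseteq{}^n2$ and $\varphi:{}^{<n}2\to\omega$, let $E(F,\varphi)$ be the event that
\[
x_\eta\ne x_\rho\ \text{ and }\ d(x_\eta,x_\rho)=\varphi(\eta\wedge\rho)\qquad\text{for all distinct }\eta,\rho\in F.
\]

We show by induction on $j$ that \emph{for every $F$ of size $j$ there is a $\varphi$ with $\Pr(E(F,\varphi))\ge\delta_j$}. This suffices: for $F={}^n2$, one of the finitely many values $\langle\alpha_\eta\rangle$ of $\langle x_\eta\rangle$ must then work for a set of $z$ of positive measure.

For $j=1$ the event is certain. Let $|F|=j+1$, and choose distinct $\eta,\eta'\in F$ whose meet $s$ is as long as possible. No third member of $F$ extends $s$, since it would have a longer meet with $\eta$ or with $\eta'$. Therefore
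\begin{enumerate}
\item[(a)] $\rho\wedge\eta=\rho\wedge\eta'$ for all $\rho\in F\setminus\{\eta,\eta'\}$;
\item[(b)] $\{\eta,\eta'\}$ is the only pair from $F$ with meet $s$.
\end{enumerate}
Take $\varphi$ from the induction hypothesis for $F\setminus\{\eta'\}$, and put
\[
E_0=E(F\setminus\{\eta'\},\varphi),\qquad E_1=E(F\setminus\{\eta\},\varphi).
\]
Condition on $z$ and on all $x_\rho$ with $\rho\ne\eta,\eta'$. By (a), $E_0$ imposes the same requirement on $x_\eta$ as $E_1$ does on $x_{\eta'}$. So the two events are conditionally independent and have the same conditional probability, say $Q$. By Cauchy--Schwarz,
\[
\Pr(E_0\cap E_1)=\mathbb E[Q^2]\ge(\mathbb E[Q])^2=\Pr(E_0)^2\ge\delta_j^2.
\]

The probability that $x_\eta=x_{\eta'}$ is $1/|B|\le\delta_j^2/3$. The probability that $x_\eta\ne x_{\eta'}$ and $d(x_\eta,x_{\eta'})\ge K_j$ is at most $\delta_j^2/3$, by (\ref{tight}) and the independence of $z$ from $(x_\eta,x_{\eta'})$. Removing these outcomes from $E_0\cap E_1$ leaves probability at least $\delta_j^2/3$. Hence for some $k<K_j$ the event
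\[
E_0\cap E_1\cap\{x_\eta\ne x_{\eta'}\text{ and }d(x_\eta,x_{\eta'})=k\}
\]
has probability at least $\delta_j^2/(3K_j)=\delta_{j+1}$. Let $\varphi'$ agree with $\varphi$ except that $\varphi'(s)=k$. By (b), this event is $E(F,\varphi')$, and the induction is complete. \qed

\bigskip

This completes the proof of the Main Theorem. At the end of \cite{GS2} it is conjectured that the theorem extends to colorings of $m$-element sets, and that Cohen reals could replace random reals. We do not treat Cohen reals, but the argument above gives the first extension. Define $\I^m(\kappa)$ like $\I(\kappa)$, with $m$-element sets in place of pairs.

\begin{prop}
If $M$ satisfies GCH, then $\I^m(\aleph_m)=\I^m(\aleph_\omega)$ holds in $M[G]$ for all $2\le m<\omega$.
\end{prop}

\begin{proof}
For a set $u$ of $m$ binary sequences of equal length, let $\sigma(u)=\{\eta{\restriction}\ell:\eta\in u\}$, where $\ell$ is least such that these restrictions are distinct. This countable coloring replaces the meet coloring. The forcing argument and the chain of inclusions are unchanged, so only the two lemmas need attention.

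Fix $n$ and put $R=2^{nm}$. In the definition of tightness use $\delta_{j+1}=\delta_j^2/(3K_j^R)$ and require $\mu(d_w\ge K_j)\le\delta_j^2/(3R)$. Lemma~\ref{one} then holds for $[\aleph_m]^m$ with the same proof, since $(\beth_{m-1})^+=\aleph_m$ in $M$.

In Lemma~\ref{two}, replace $\varphi$ by a function $e:[F]^m\to\omega$ such that $\sigma(u)=\sigma(v)$ implies $e(u)=e(v)$. The event $E(F,e)$ says that $\eta\mapsto x_\eta$ is one-one on $F$ and that the image of each $u\in[F]^m$ has color $e(u)$. In the induction step choose $\eta,\eta',s$ as before, and take $e$ for $F\setminus\{\eta'\}$. Let $E_0=E(F\setminus\{\eta'\},e)$, and let $E_1$ be the same event with $x_{\eta'}$ in place of $x_\eta$. Again $\Pr(E_0\cap E_1)\ge\delta_j^2$.

At most $R$ sets $u\in[F]^m$ contain both $\eta$ and $\eta'$. Discard the outcomes in which $x_\eta=x_{\eta'}$, and then those in which the image of one of these sets has color at least $K_j$. This costs at most $2\delta_j^2/3$. So some assignment of colors below $K_j$ to these sets occurs, together with the rest of the event, with probability at least $\delta_{j+1}$. Let $e'$ be this assignment on these sets. On the other sets put $e'(u)=e(\bar u)$, where $\bar u$ is $u$ with $\eta'$ replaced by $\eta$. Then $\Pr(E(F,e'))\ge\delta_{j+1}$.

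Finally, suppose that $u\ne v$ and $\sigma(u)=\sigma(v)$. The members of $F$ have distinct restrictions to $|s|+1$, so the sequences in $\sigma(u)$ must have length at most $|s|$. Thus neither $u$ nor $v$ contains both $\eta$ and $\eta'$, and $\sigma(\bar u)=\sigma(u)=\sigma(v)=\sigma(\bar v)$. Hence $e'(u)=e'(v)$, as required.
\end{proof}

\end{document}
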